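\documentclass[12pt]{article}
\usepackage{amsfonts,amssymb,amsmath,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{follow}[theorem]{Corollary}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{pr}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\re}{{\mathbb R}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\T}{{\mathbb T}}
\newcommand{\E}{{\mathcal E}}
\newcommand{\A}{{\mathcal A}}
\newcommand{\cc}{{\mathfrak c}}
\newcommand{\pd}{\partial}
\newcommand{\eps}{\varepsilon}
\newcommand{\Ot}{\Omega_\theta}
\newcommand{\oc}{\omega_\circ}
\newcommand{\Oc}{\Omega_\circ}

\begin{document}

\begin{center}
{\LARGE \bf Spectrum and Eigenvalue Asymptotics\\[4pt] in a Waveguide with Diverging Twisting}

\medskip

Claude. Autonomous unpublished manuscript
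\end{center}

\begin{abstract}
We study the Dirichlet Laplacian in a tube whose section at height $z$ is a fixed bounded set $\omega\subset\re^2$ turned through an angle $\theta(z)$, where $|\dot\theta(z)|\to\infty$ as $|z|\to\infty$. If $\omega$ contains a circle centered on the axis, we determine the essential spectrum and show that the eigenvalues below it are counted by one-dimensional Schr\"odinger operators with potentials $-\gamma/|\dot\theta|$. The constants $\gamma$ are explicit and involve a logarithmic capacity. For $|\dot\theta|\sim L|z|^\alpha$ this yields the leading term of the counting function and the critical value of $L$ at $\alpha=2$. For regular twisting of this kind we also exclude singular continuous spectrum, for every $\alpha>0$. If $\omega$ contains no such circle, the spectrum is discrete, and we prove a Weyl law valid for an arbitrary open cross-section. These results answer the two questions on such tubes raised by Krej\v{c}i\v{r}\'{\i}k.
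\end{abstract}

\section{Introduction}

The subject of this paper is the Dirichlet Laplacian $H$ in a twisted tube $\Ot\subset\re^3$. The tube is swept by a bounded planar set $\omega$ which moves along the $z$-axis and is turned about it through the angle $\theta(z)$. We treat the case where the rate of rotation $|\dot\theta(z)|$ tends to infinity with $|z|$.

Much is known when $\dot\theta$ stays bounded. A twist which dies out at infinity is repulsive \cite{EKK}. A constant twist raises the bottom of the spectrum, and slowing it down locally creates an eigenvalue \cite{ExK}. Briet, Kova\v r\'{\i}k, Raikov and Soccorsi \cite{BKRS} proved that a slowdown with a long tail creates infinitely many eigenvalues, and found their distribution. Singular continuous spectrum was excluded in \cite{BKR}, and periodic backgrounds were studied in \cite{R,BMPP}. All these results are obtained by perturbing a tube with constant or periodic twisting.

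For diverging twisting no such reference tube exists. This regime was first examined by Krej\v{c}i\v{r}\'{\i}k \cite{K}, following a question of R.~Frank. He showed that the spectrum contains a half-line if the axis passes through $\omega$, and that it is discrete if $\omega$ lies in a half-plane bounded by a line through the origin. He left two problems open. In the first case, are there discrete eigenvalues, and at what rate do they accumulate? In the second case, where the volume of the tube is infinite, what replaces Weyl's law? Later, Barseghyan and Khrabustovskyi \cite{BK} bounded the eigenvalue moments from above in the second case, and a two-dimensional analogue was studied in \cite{KT}. To our knowledge, no asymptotic formula for the eigenvalues has been proved in either case.

Here we solve both problems. Far from the origin the tube looks like a screw with a very fine thread. Its core is generated by the circles contained in $\omega$, and it determines the essential spectrum, see Proposition \ref{pess}. A wave in the core penetrates the thread to a depth $\cc/|\dot\theta|$, where $e^{-\cc}$ is the logarithmic capacity of a star-shaped set built from the points at which $\pd\omega$ touches the core, see Theorem \ref{tfiber}. Our main result, Theorem \ref{tmain}, shows that this depth governs the discrete spectrum. For instance, let $\omega$ be a Jordan domain containing the origin, with a single nearest boundary point at distance $\rho$. Then the eigenvalues are counted by
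$$
-\frac{d^2}{dz^2}-\frac{4j^2\ln 2}{\rho^3\,|\dot\theta(z)|},\qquad |z|\gg1,
$$
where $j$ is the first positive zero of the Bessel function $J_0$. No other feature of $\omega$ enters. If the core is empty, Theorem \ref{tweyl} gives the asymptotics of the large eigenvalues with no regularity of $\omega$ at all. Finally, Theorem \ref{tac} describes the nature of the essential spectrum. The asymptotic formulae require that $\dot\theta$ change little, in relative terms, during one turn. Without this condition we only find the essential spectrum and prove that a bound state exists.

Several ingredients have a history. The reduction to one dimension follows the plan of \cite{BKRS}, although the estimates are different. The penetration depth for a periodic row of thin blades is classical, see e.g.\ \cite{BB}, and boundary layers of this type appear in bounded domains with oscillating boundary \cite{ACG}. The form of our Weyl law is familiar from horn-shaped domains \cite{Ro,vdB}, and its upper bound rests on the Laptev--Weidl inequality \cite{LW}, used as in \cite{GW,BK}. The conjugate operator of Section \ref{sac} is built from the shift by one full turn, and is modelled on the one used for discrete Schr\"odinger operators \cite{BS}.

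\section{The Dirichlet Laplacian}

\subsection{The general case}

We identify $\re^2$ with $\C$, write the points of $\re^3$ as $(x,z)$ with $x=re^{i\varphi}$, and put $\T=\re/2\pi{\mathbb Z}$. Let $\omega\subset\re^2$ be non-empty, bounded and open, and let $\theta\in C^1(\re)$. Set
$$
\Ot:=\{(x,z)\in\re^3\;|\;e^{i\theta(z)}x\in\omega\}.
$$
Let $H$ be the operator in $L^2(\Ot)$ generated by the form $\|\nabla u\|^2$, $u\in H^1_0(\Ot)$. It is boundedly invertible since $\omega$ is bounded. All functions are extended by zero outside their domains, and $\|\cdot\|_X$ is the norm of $L^2(X)$. For a semibounded operator $T$, $N(T;t)$ is the maximal dimension of a subspace on which the form of $T-t$ is negative. Below the essential spectrum, this is the number of eigenvalues less than $t$.

If $u$ is defined on $\Ot$, then $\tilde u(x,z):=u(e^{-i\theta(z)}x,z)$ is defined on $\omega\times\re$, and
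\begin{equation}\label{straight}
\widetilde{\pd_z u}=\pd_z\tilde u+\dot\theta\,\pd_\varphi\tilde u .
\end{equation}
For constant twisting $\dot\theta=\beta$, the spectrum of $H$ starts at
$$
\E(\beta):=\min_{0\neq v\in H^1_0(\omega)}\frac{\|\nabla v\|^2+\beta^2\|\pd_\varphi v\|^2}{\|v\|^2},
$$
see \cite{ExK,BKRS}. We define the {\em core} of $\omega$ and that of the tube by
$$
\oc:=\{x\;|\;e^{it}x\in\omega\ \text{for all}\ t\in\T\},\qquad \Oc:=\oc\times\re\subset\Ot .
$$
Both sets are open. If $\oc=\omega$, the twisting has no effect.

\begin{lemma}\label{lpoin}
Let $I$ be a bounded interval such that $\theta(\overline I)$ has length at least $2\pi$, and let $X\subset\re^2\setminus\oc$ be measurable. Then $\|u\|_{X\times I}\le|I|\,\|\pd_zu\|_{X\times I}$ for all $u\in H^1_0(\Ot)$.
\end{lemma}
\begin{proof}
If $u\in C_0^\infty(\Ot)$ and $x\in X$, then $u(x,\cdot)$ has a zero in $\overline I$.
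\end{proof}

\subsection{Diverging twisting}

Whenever the core is non-empty, we impose the following condition.

\begin{assumption}\label{aomega}
The set $\omega$ is connected, $\pd\omega$ consists of finitely many disjoint Jordan curves, and $\emptyset\neq\oc\neq\omega$.
\end{assumption}

The complement of $\omega$ is then a finite union of closed Jordan regions, one of them unbounded. Hence $\{|x|\;|\;x\notin\omega\}$ is a finite union of closed intervals of positive length. It follows that $\oc$ consists of finitely many annuli and at most one disk, with disjoint closures.

The letter $\Gamma$ will always denote one of the circles forming $\pd\oc$, and $\rho$ its radius. We put $\varsigma=1$ if the core adjoins $\Gamma$ from the inside, and $\varsigma=-1$ otherwise. Set
$$
S_\Gamma(\delta):=\{x\;|\;\big||x|-\rho\big|<\delta\},\qquad S(\delta):=\bigcup_\Gamma S_\Gamma(\delta),\qquad K_\Gamma:=\{t\in\T\;|\;\rho e^{it}\notin\omega\}.
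$$
The {\em contact set} $K_\Gamma$ is closed and non-empty. Moreover,
\begin{equation}\label{access}
\lim_{s\downarrow0}\ {\rm dist}\big(t_0,\{t\in\T\;|\;(\rho+\varsigma s)e^{it}\notin\omega\}\big)=0,\qquad t_0\in K_\Gamma .
\end{equation}
Indeed, by the Schoenflies theorem there is a path which starts at $\rho e^{it_0}$ and otherwise lies outside $\overline\omega$. Near its starting point $\varsigma(|x|-\rho)$ is positive along the path, so each initial piece of the path meets all the circles $|x|=\rho+\varsigma s$ with $s>0$ small enough.

Let ${\mathcal T}$ be the set of Dirichlet eigenvalues of $\oc$, and let $\E:=\min{\mathcal T}$. Let $\omega_1,\dots,\omega_m$ be the components of $\oc$ whose first eigenvalue is $\E$, and let $\psi_a$ be the positive normalized ground state of $\omega_a$. It is radial, so that $\kappa_\Gamma:=|\pd_r\psi_a|$ is a positive constant on each $\Gamma\subset\pd\omega_a$. For each $a$ there is a circle $\Gamma\subset\pd\omega_a$ with $K_\Gamma\neq\T$; otherwise $\omega_a$ would be open and closed in $\omega$.

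Put $q[u]:=\|\nabla u\|^2-\E\|u\|^2$. Let $u=\sum_a\psi_a(x)f_a(z)+w$ with $f_a\in H^1(\re)$ and $w\in H^1_0(\Ot)$. Green's formula in $\omega_a$ gives
\begin{equation}\label{ident}
q[u]=\sum_a\|\dot f_a\|^2+q[w]+2\,{\rm Re}\sum_a\Big(\int_{\re^3}\psi_a\overline{\dot f_a}\,\pd_zw-\sum_{\Gamma\subset\pd\omega_a}\kappa_\Gamma\int_{\Gamma\times\re}\overline{f_a}\,w\,dS\Big).
\end{equation}
Finally, let $H_\circ$ be the Dirichlet Laplacian in $\Oc$. Functions of $H_\circ$ are extended by zero to $L^2(\Ot)$.

\begin{pr}\label{pess}
Let $|\dot\theta(z)|\to\infty$ as $|z|\to\infty$.

{\rm (i)} The restriction map $H^1_0(\Ot)\to L^2(\Ot\setminus\Oc)$ is compact. In particular, the spectrum of $H$ is discrete if $\oc=\emptyset$.

{\rm (ii)} Under Assumption \ref{aomega}, the operator $H^{-1}-H_\circ^{-1}$ is compact from $L^2(\Ot)$ to $H^1_0(\Ot)$. We have $\sigma_{\rm ess}(H)=[\E,\infty)$, and $H$ has an eigenvalue below $\E$.
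\end{pr}
\begin{proof}
(i) If $|\dot\theta|\ge n$ for $|z|>R$, Lemma \ref{lpoin} shows that the part $|z|>R$ of the map has norm at most $2\pi/n$. The part $|z|<R$ is compact by Rellich's theorem.

(ii) Let $\phi_n\to0$ weakly in $L^2(\Ot)$. Put $u_n=H_\circ^{-1}\phi_n$ and $w_n=H^{-1}\phi_n-u_n$. Then $u_n$ is bounded in $H^2(\Oc)$, and $w_n\to0$ weakly in $H^1_0(\Ot)$. By Green's formula, with $\pd_{\bf n}$ the outer normal derivative,
$$
\|\nabla w_n\|^2=\int_{\Ot\setminus\Oc}\phi_n\overline{w_n}-\int_{\pd\Oc}\pd_{\bf n}u_n\,\overline{w_n}\,dS .
$$
By (i), $\|w_n\|_{\Ot\setminus\Oc}\to0$. Also $\|w_n\|^2_{\pd\Oc}\le C\|w_n\|_{\Ot\setminus\Oc}\|w_n\|_{H^1}\to0$. This proves the compactness, and Weyl's theorem gives $\sigma_{\rm ess}(H)=\sigma_{\rm ess}(H_\circ)=[\E,\infty)$.

Now choose $\Gamma\subset\pd\omega_1$ with $K_\Gamma\neq\T$, and $0\le w\in C_0^\infty(\Ot)$ which does not vanish identically on $\Gamma\times\re$. If $f=1$ on the support of $w$, then \eqref{ident} gives $q[\psi_1f+tw]=\|\dot f\|^2+t^2q[w]-ct$ with $c>0$ independent of $f$. This is negative if we take first $t>0$ and then $\|\dot f\|$ small.
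\end{proof}

\section{Existence of an Effective Boundary at Large Twisting}

Throughout this section Assumption \ref{aomega} is in force. We show that, for large constant twisting, the thread acts as if each circle $\Gamma$ had been moved away from the core by a distance proportional to $1/\beta$. For a non-empty closed set $K\subset\T$ put
$$
K^*:=\{ye^{it}\;|\;0\le y\le1,\ t\in K\},\qquad \cc(K):=-\ln{\rm cap}\,K^*,
$$
where cap is the logarithmic capacity. Set $\cc_\Gamma:=\cc(K_\Gamma)$ and
\begin{equation}\label{gamma}
\gamma_a:=\sum_{\Gamma\subset\pd\omega_a}|\Gamma|\,\kappa_\Gamma^2\,\cc_\Gamma,\qquad a=1,\dots,m,
\end{equation}
where $|\Gamma|=2\pi\rho$.

\begin{theorem}\label{tfiber}
All the numbers $\gamma_a$ are positive, and
$$
\E(\beta)=\E-\beta^{-1}\max_a\gamma_a+o(\beta^{-1}),\qquad\beta\to\infty .
$$
\end{theorem}

The proof uses three lemmas, which will be needed again in Section \ref{smain}. The map $\xi=e^{-s+it}$ takes the cylinder $\re\times\T$ onto $\C\setminus\{0\}$ and preserves Dirichlet integrals. It takes the comb $[0,\infty)\times K$ onto $K^*\setminus\{0\}$, and the circle $s=0$ onto the unit circle.

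Let $X_K$ be the space of continuous functions $V$ on $\C$ which vanish on $K^*$ and satisfy ${\mathcal D}[V]:=\int_{\C\setminus K^*}|\nabla V|^2<\infty$. Put $\Lambda(V):=\int_\T V(e^{it})\,dt$.

\begin{lemma}\label{lcap}
{\rm (i)} We have $|\Lambda(V)|^2\le2\pi\cc(K)\,{\mathcal D}[V]$ for all $V\in X_K$.

{\rm (ii)} For each $\eta>0$ there is a real $W\in C_0^\infty(\C\setminus K^*)$ with $2\Lambda(W)-{\mathcal D}[W]\ge2\pi(\cc(K)-\eta)$.

{\rm (iii)} If $K\ne\T$, then $\cc(K)>0$.
\end{lemma}
\begin{proof}
Every real $V\in X_K$ can be approximated by elements of $C_0^\infty(\C\setminus K^*)$, both in the Dirichlet norm and uniformly on the unit circle. To see this, replace $V$ by ${\rm sign}(V)\min\{(|V|-\eps)_+,\eps^{-1}\}$, multiply by a logarithmic cut-off at infinity, and mollify.

The complement of $K^*$ in the Riemann sphere is simply connected. Let $\Psi$ map it conformally onto the exterior of the unit disk, with $\Psi(\infty)=\infty$. Put $G=\ln|\Psi|$, and $G=0$ on $K^*$. Then $G$ is continuous, $\nabla G$ is square integrable on bounded sets, and $G(\xi)-\ln|\xi|\to\cc(K)$ at infinity. Thus $\Phi:=G-\max\{\ln|\xi|,0\}$ belongs to $X_K$.

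In $\C\setminus K^*$, the distribution $-\Delta\Phi$ is the arc length on the unit circle. Therefore $\Lambda(V)=\int\nabla\Phi\cdot\nabla V$ for $V\in C_0^\infty(\C\setminus K^*)$, and hence for all $V\in X_K$. By the mean value property in $\{|\xi|>1\}\cup\{\infty\}$,
$$
{\mathcal D}[\Phi]=\Lambda(\Phi)=2\pi\Phi(\infty)=2\pi\cc(K).
$$
Now (i) is the Cauchy--Schwarz inequality, and (ii) follows by approximating $\Phi$. For (iii), note that $\Lambda(\Phi)=\Lambda(G)$ and $G>0$ outside $K^*$.
\end{proof}

Given $\eta$, let $W_\Gamma(s,t)$ be the function of Lemma \ref{lcap} (ii) for $K=K_\Gamma$, written in the variables $(s,t)$. Its support is compact and misses $[0,\infty)\times K_\Gamma$. Hence, for all small $h>0$,
\begin{equation}\label{supp}
(\rho+\varsigma hs)e^{it}\in\omega\quad\text{whenever}\quad(s,t)\in{\rm supp}\,W_\Gamma .
\end{equation}
Indeed, for $s<0$ this point lies in the core, and for $s\ge0$ the point $\rho e^{it}$ stays in a compact subset of $\omega$.

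\begin{lemma}\label{ltrace}
For each $\eta>0$ there exist $T\ge1$ and $\beta_0$ such that, for $\beta\ge\beta_0$ and $v\in H^1_0(\omega)$,
$$
\Big|\int_\Gamma v\,dl\Big|^2\le\frac{|\Gamma|(\cc_\Gamma+\eta)}{\beta}\int_{S_\Gamma(T/\beta)}\big(|\pd_rv|^2+\beta^2|\pd_\varphi v|^2\big)\,dx .
$$
\end{lemma}
\begin{proof}
Otherwise the inequality fails for $T=n$, some $\beta_n\ge n^2$, and some $v_n\in C_0^\infty(\omega)$. For $|s|<n$ put $V_n(s,t)=v_n((\rho+\varsigma s/\beta_n)e^{it})$, and normalize so that $\int_\T V_n(0,t)\,dt=1$. Then
$$
\limsup_{n\to\infty}\int_{(-n,n)\times\T}|\nabla V_n|^2\le\frac1{2\pi(\cc_\Gamma+\eta)} .
$$
By Poincar\'e's inequality, a subsequence converges weakly in $H^1_{\rm loc}(\re\times\T)$ to a function $V$. Its Dirichlet integral obeys the same bound, and $\int_\T V(0,t)\,dt=1$.

Let $t_0\in K_\Gamma$ and $s_0>0$. By \eqref{access} there are numbers $\eps_n\to0$ such that, for all $s\in(0,s_0)$, the function $V_n(s,\cdot)$ has a zero within distance $\eps_n$ of $t_0$. Thus $\int_0^{s_0}|V_n(s,t_0)|^2ds\le C\eps_n$, and the trace of $V$ on $(0,\infty)\times\{t_0\}$ vanishes.

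Set $V^\eps(s,t)=\eps^{-1}\int_0^\eps V(s+y,t)\,dy$. The map $s\mapsto V^\eps(s,\cdot)\in H^1(\T)$ is continuous, and $V^\eps=0$ on $[0,\infty)\times K_\Gamma$. Moreover,
$$
\sup_t|V^\eps(s,t)|^2\le\frac{2\pi}{\eps}\int_{(s,s+\eps)\times\T}|\pd_tV|^2\to0,\qquad s\to+\infty .
$$
So $V^\eps$, as a function of $\xi$, belongs to $X_{K_\Gamma}$, and its Dirichlet integral does not exceed that of $V$. Lemma \ref{lcap} (i) gives $|\int_\T V^\eps(0,t)\,dt|^2\le\cc_\Gamma/(\cc_\Gamma+\eta)$. Letting $\eps\downarrow0$, we obtain a contradiction.
\end{proof}

\begin{lemma}\label{lgap}
There is $\vartheta\in(0,1)$ with the following property. For each $\eps>0$ there exist $C$ and an arbitrarily small $\delta>0$ such that
$$
\E\|v\|^2\le\vartheta\|\nabla v\|^2_{\re^2\setminus S(\delta)}+\eps\|\nabla v\|^2+C\|v\|^2_{\re^2\setminus\oc}
$$
for all $v\in H^1(\re^2)$ orthogonal to $\psi_1,\dots,\psi_m$.
\end{lemma}
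\begin{proof}
Let $\E'=\min({\mathcal T}\setminus\{\E\})$, and fix $\vartheta\in(\E/\E',1)$. The inequality persists when $\delta$ decreases. Suppose that, for some $\eps$, it fails for every $n$ with $\delta=1/n$, $C=n$, and a normalized function $v_n$. Then $v_n$ is bounded in $H^1(\re^2)$ and $\|v_n\|_{\re^2\setminus\oc}\to0$. A subsequence converges weakly in $H^1$ and strongly in $L^2$ to a normalized function $v$ which vanishes outside $\oc$. Thus $v\in H^1_0(\oc)$ and $v$ is orthogonal to all $\psi_a$, so that $\|\nabla v\|^2\ge\E'$. But lower semicontinuity gives $\vartheta\|\nabla v\|^2\le\E$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{tfiber}]
The positivity of $\gamma_a$ follows from Lemma \ref{lcap} (iii). Put $q_\beta[v]=\|\nabla v\|^2+\beta^2\|\pd_\varphi v\|^2-\E\|v\|^2$. For $v=\sum_ac_a\psi_a+w$ with $w\in H^1_0(\omega)$, Green's formula gives
$$
q_\beta[v]=q_\beta[w]-2\,{\rm Re}\sum_a\sum_{\Gamma\subset\pd\omega_a}\kappa_\Gamma\overline{c_a}\int_\Gamma w\,dl .
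$$
By \eqref{supp}, for large $\beta$ we may take $v=\psi_a+\beta^{-1}\sum_{\Gamma\subset\pd\omega_a}\kappa_\Gamma W_\Gamma(\varsigma\beta(r-\rho),\varphi)$. Then $\|v\|\to1$ and $\beta q_\beta[v]\le-\gamma_a+C\eta+o(1)$, which proves the upper bound.

For the lower bound, decompose an arbitrary $v$ with $w$ orthogonal to all $\psi_a$. Every circle outside the core meets $\re^2\setminus\omega$, so $\|w\|_{\re^2\setminus\oc}\le2\pi\|\pd_\varphi w\|$. If $\eps\le1-\vartheta$ and $\beta$ is large, Lemma \ref{lgap} gives
$$
q_\beta[w]\ge(1-\eps)\int_{S(\delta)}\big(|\pd_rw|^2+\beta^2|\pd_\varphi w|^2\big)\,dx .
$$
By Lemma \ref{ltrace} we get $(1-\eps)\beta q_\beta[v]\ge-\sum_a(\gamma_a+C\eta)|c_a|^2$. It remains to note that $\sum_a|c_a|^2\le\|v\|^2$.
\end{proof}

\section{Eigenvalue Asymptotics near the Bottom of the Essential Spectrum}\label{smain}

\subsection{Assumptions on the twisting}

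\begin{assumption}\label{atheta}
There is a positive function $h\in C^1(\re)$ such that
$$
h(z)\to0,\qquad h(z)|\dot\theta(z)|\to1,\qquad\dot h(z)\to0,\qquad\text{as }|z|\to\infty .
$$
\end{assumption}

Thus $2\pi h$ is the local pitch of the screw. Since $\dot h/(h\dot\theta)\to0$, the function $h$ is constant up to a factor $1+o(1)$ over any fixed number of turns. The assumption holds if $|\dot\theta|\to\infty$ and $\ddot\theta=o(\dot\theta^2)$. It also holds, with no condition on $\ddot\theta$, if
\begin{equation}\label{power}
\lim_{|z|\to\infty}|z|^{-\alpha}|\dot\theta(z)|=L\qquad\text{for some }\alpha>0,\ L>0.
\end{equation}
In that case we take $h=L^{-1}(1+z^2)^{-\alpha/2}$.

\subsection{Main result on the discrete spectrum below $\E$}

For a bounded real function $V$, put ${\mathcal H}(V):=-d^2/dz^2-V$ in $L^2(\re)$.

\begin{theorem}\label{tmain}
Let Assumptions \ref{aomega} and \ref{atheta} hold, and let $\gamma_a$ be defined by \eqref{gamma}. For each $\eta\in(0,1)$ there exists $C$ such that, for all $\lambda>0$,
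$$
\sum_{a=1}^mN\big({\mathcal H}((1-\eta)\gamma_ah);-\lambda\big)-C\le N(H;\E-\lambda)\le\sum_{a=1}^mN\big({\mathcal H}((1+\eta)\gamma_ah);-\lambda\big)+C .
$$
\end{theorem}

\begin{follow}\label{cpower}
Let Assumption \ref{aomega} and \eqref{power} hold.

{\rm (i)} If $\alpha\in(0,2)$, then, with $B$ the Euler beta function,
$$
\lim_{\lambda\downarrow0}\lambda^{\frac1\alpha-\frac12}N(H;\E-\lambda)=\frac2{\pi\alpha}\,B\Big(\frac32,\frac1\alpha-\frac12\Big)\sum_{a=1}^m\Big(\frac{\gamma_a}L\Big)^{1/\alpha}.
$$

{\rm (ii)} If $\alpha=2$, then
$$
\lim_{\lambda\downarrow0}|\ln\lambda|^{-1}N(H;\E-\lambda)=\frac1\pi\sum_{a=1}^m\Big(\frac{\gamma_a}L-\frac14\Big)_+^{1/2}.
$$

{\rm (iii)} If $\alpha>2$, or if $\alpha=2$ and $L>4\max_a\gamma_a$, then the discrete spectrum of $H$ is finite and non-empty.
\end{follow}

\begin{remark}
Let $\omega$ be a Jordan domain containing the origin. Then $\oc$ is the disk of radius $\rho={\rm dist}(0,\pd\omega)$, and
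$$
m=1,\qquad\E=j^2\rho^{-2},\qquad\gamma_1=2j^2\rho^{-3}\,\cc(K),
$$
where $K$ is the set of directions of the nearest boundary points. If $K$ consists of $n$ equally spaced points, then $K^*$ is, up to a rotation, the preimage of $[0,1]$ under $\xi\mapsto\xi^n$. Hence $\cc(K)=n^{-1}\ln4$, see \cite[Section 5.2]{Ra}. So $\cc=\ln4$ whenever the nearest point is unique, $\cc=\ln2$ for a centered ellipse, and $\cc=\frac12\ln2$ for a centered square. In particular, the asymptotic coefficient is discontinuous in $\omega$: an arbitrarily small shift of the ellipse along its minor axis doubles $\cc$.
\end{remark}

\begin{remark}
In \cite[Theorem 4.4]{BKRS} the effective potential is the linearization of $\E(\beta)-\E(\dot\theta(z))$ at the finite limit $\beta$ of the twisting. By Theorem \ref{tfiber}, for $m=1$ our potential is the leading term of $\E(\infty)-\E(\dot\theta(z))$.
\end{remark}

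\subsection{Auxiliary results}

We need two facts about ${\mathcal H}(V)$. The first follows by imposing Dirichlet conditions at $z=\pm R$, which is a perturbation of rank two. The second is recalled in \cite[Lemma 4.9]{BKRS}; the case $\alpha=2$ is due to Kirsch and Simon \cite{KS}.

\begin{lemma}\label{l1d}
Let $V$ be real and bounded, and let $V(z)\to0$ as $|z|\to\infty$.

{\rm (i)} For each $R>0$, the number $N({\mathcal H}(V);-\lambda)$ differs from the corresponding number for the Dirichlet realization on $\{|z|>R\}$ by an amount bounded uniformly in $\lambda>0$.

{\rm (ii)} Let $|z|^\alpha V(z)\to l>0$. As $\lambda\downarrow0$, $N({\mathcal H}(V);-\lambda)$ equals
$$
\Big(\frac{2l^{1/\alpha}}{\pi\alpha}B\Big(\frac32,\frac1\alpha-\frac12\Big)+o(1)\Big)\lambda^{\frac12-\frac1\alpha}\ \text{ if }\alpha<2,\qquad\Big(\frac1\pi\Big(l-\frac14\Big)_+^{1/2}+o(1)\Big)|\ln\lambda|\ \text{ if }\alpha=2.
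$$
It is bounded if $\alpha>2$, or if $\alpha=2$ and $l<1/4$.
\end{lemma}

The next proposition carries Lemma \ref{ltrace} over to the tube. The energy of a function on the tube does not control the rotational term $\dot\theta\,\pd_\varphi\tilde w$ of \eqref{straight} in any single section. We recover this term by averaging over many turns.

\begin{pr}\label{ptrace}
For each $\Gamma$ and all $\delta,\eta>0$ there exist $R$ and $C$ such that, for $f\in H^1(\re)$ and $w\in H^1_0(\Ot)$,
$$
\Big|\int_{\Gamma\times\re}\overline f\,w\,dS\Big|\le\Big[\big(\sqrt{|\Gamma|\cc_\Gamma}+\eta\big)\|h^{1/2}f\|+\eta\|\dot f\|+C\|f\|_{(-R,R)}\Big]\,\|\nabla w\|_{S_\Gamma(\delta)\times\re}.
$$
\end{pr}
\begin{proof}
We may assume that $w\in C_0^\infty(\Ot)$. Choose $\eta_1>0$ so that $\mu:=\sqrt{|\Gamma|(\cc_\Gamma+\eta_1)}$ is less than $\sqrt{|\Gamma|\cc_\Gamma}+\eta/2$. Let $T$ be given by Lemma \ref{ltrace} for $\eta_1$.

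Fix $M\ge7$ and a large $z_0>0$, and put $z_{k+1}=z_k+Mh_k$ with $h_k=h(z_k)$. Then $z_k\to\infty$. For $k\ge1$, let $\chi_k$ be the hat function on $I_k=(z_{k-1},z_{k+1})$ with $\chi_k(z_k)=1$. Make the same construction near $-\infty$, with indices $k\le-1$. Then $\chi_0:=1-\sum_{k\ne0}\chi_k$ has compact support.

Below, $k\neq0$. The symbol $o(1)$ refers to $z_0\to\infty$ with $M$ fixed, and is uniform in $k$, $f$ and $w$. The constants $C_T$ do not depend on $M$, $z_0$ or $k$. On $I_k$ we have $h=(1+o(1))h_k$ and $g_k:=h_k|\dot\theta|=1+o(1)$. Also
$$
m_k:=\int\chi_k=(1+o(1))Mh_k,\qquad\|\dot\chi_k\|^2=\frac{2+o(1)}{Mh_k}.
$$
Put $S_k=S_\Gamma(Th_k)$, which lies in $S_\Gamma(\delta)$ for large $z_0$, and
$$
e_k^2=\int_{S_k\times I_k}\chi_k|\nabla w|^2,\qquad E_k^2=\int_{S_k\times I_k}|\nabla w|^2,\qquad F_k^2=\int\chi_kh|f|^2 .
$$

Split $I_k$ into intervals of length between $7h_k$ and $14h_k$. Lemma \ref{lpoin} applies to each of them, with $X$ the half of $S_k$ lying outside the core. Integrating $\pd_rw$ across $S_k$, we deduce that
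\begin{equation}\label{rough}
\|w\|_{S_k\times I_k}\le C_Th_kE_k,\qquad\|w\|_{\Gamma\times I_k}\le C_Th_k^{1/2}E_k .
\end{equation}

Define $v_k:=\int\chi_kg_k\,\tilde w(\cdot,z)\,dz\in C^1_0(\omega)$. The sign of $\dot\theta$ is constant on $I_k$. Hence \eqref{straight} and an integration by parts give
$$
\pd_rv_k=\int\chi_kg_k\,\pd_r\tilde w\,dz,\qquad h_k^{-1}\pd_\varphi v_k=\pm\int\big(\chi_k\widetilde{\pd_zw}+\dot\chi_k\tilde w\big)\,dz .
$$
By the Cauchy--Schwarz inequality and \eqref{rough},
$$
\Big(\int_{S_k}\big(|\pd_rv_k|^2+h_k^{-2}|\pd_\varphi v_k|^2\big)dx\Big)^{1/2}\le m_k^{1/2}\big((1+o(1))e_k+C_TM^{-1}E_k\big).
$$
Let $f_k=m_k^{-1}\int\chi_kf$, so that $h_km_k|f_k|^2\le(1+o(1))F_k^2$. Lemma \ref{ltrace} with $\beta=1/h_k$ yields
$$
\Big|\int_{\Gamma\times\re}\chi_kg_k\overline{f_k}\,w\,dS\Big|=|f_k|\,\Big|\int_\Gamma v_k\,dl\Big|\le\mu F_k\big((1+o(1))e_k+C_TM^{-1}E_k\big).
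$$
Further, $\|\chi_k(f-g_kf_k)\|\le|I_k|\,\|\dot f\|_{I_k}+o(1)m_k^{1/2}|f_k|$. So by \eqref{rough},
$$
\Big|\int_{\Gamma\times\re}\chi_k\overline{(f-g_kf_k)}\,w\,dS\Big|\le o(1)\big(\|\dot f\|_{I_k}+F_k\big)E_k .
$$

Now sum over $k\neq0$ using the Cauchy--Schwarz inequality. We have $\sum F_k^2\le\|h^{1/2}f\|^2$ and $\sum e_k^2\le\|\nabla w\|^2_{S_\Gamma(\delta)\times\re}$, and each point lies in at most two intervals $I_k$. Choosing first $M$ and then $z_0$ large, we obtain the first two terms of the asserted bound. Finally, let $(-R,R)$ contain the support of $\chi_0$. The trace theorem and Lemma \ref{lpoin} give $\|w\|_{\Gamma\times(-R,R)}\le C\|\nabla w\|_{S_\Gamma(\delta)\times\re}$, which yields the third term.
\end{proof}

\subsection{Proof of Theorem \ref{tmain}}

Both bounds come from the identity \eqref{ident}. For the upper bound we minimize over $w$, and for the lower bound we take for $w$ an explicit boundary layer.

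\subsubsection{Projection on the ground states of the core}

For $u\in H^1_0(\Ot)$ put $f_a(z)=\int\psi_au\,dx$ and $w=u-\sum_a\psi_af_a$. Then $f_a\in H^1(\re)$, $w\in H^1_0(\Ot)$, and $w(\cdot,z)$ is orthogonal to all $\psi_a$. Hence the integrals containing $\pd_zw$ in \eqref{ident} vanish, and $\|u\|^2\ge\sum_a\|f_a\|^2$.

Fix a small $\eps>0$ with $2\eps\le1-\vartheta$. Take $\delta$ and $C$ from Lemma \ref{lgap}, with $\delta$ so small that the annuli $S_\Gamma(\delta)$ are disjoint. By Proposition \ref{pess} (i), we have $C\|w\|^2_{\Ot\setminus\Oc}\le\eps\|\nabla w\|^2$ for all $u$ in a subspace ${\mathcal L}$ of finite codimension. Integrating the inequality of Lemma \ref{lgap} in $z$, we get
$$
q[w]\ge(1-2\eps)\sum_\Gamma\|\nabla w\|^2_{S_\Gamma(\delta)\times\re},\qquad u\in{\mathcal L}.
$$

Insert this bound into \eqref{ident}, and apply Proposition \ref{ptrace} with $\eta=\eps$. Minimize over each of the numbers $\|\nabla w\|_{S_\Gamma(\delta)\times\re}$, and use $(y_1+y_2)^2\le(1+\sqrt\eps)y_1^2+(1+1/\sqrt\eps)y_2^2$. For $u\in{\mathcal L}$ we find
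$$
q[u]+\lambda\|u\|^2\ge\sum_a\Big((1-c\sqrt\eps)\|\dot f_a\|^2+\lambda\|f_a\|^2-(\gamma_a+c\sqrt\eps)\|h^{1/2}f_a\|^2-C_\eps\|f_a\|^2_{(-R,R)}\Big),
$$
where $c$ depends only on $\omega$.

Suppose that the left-hand side is negative on a subspace of ${\mathcal L}$. Then $u\mapsto(f_a)$ is injective on this subspace, and the right-hand side is negative on its image. Take $\eps$ so small that $\gamma_a+c\sqrt\eps\le(1-c\sqrt\eps)(1+\eta)\gamma_a$ for all $a$. Since ${\mathcal L}$ does not depend on $\lambda$, the upper bound of the theorem follows from Lemma \ref{l1d} (i).

\subsubsection{The boundary layer}

Fix $\eps>0$, and let $W_\Gamma$ be the functions from \eqref{supp}, chosen for $\eta=\eps$. Given $f_a\in C_0^\infty(\{|z|>R\})$, put $u=\sum_a\psi_af_a+w$, where
$$
w=\sum_a\sum_{\Gamma\subset\pd\omega_a}w_\Gamma,\qquad w_\Gamma=\kappa_\Gamma f_a(z)\,h(z)\,W_\Gamma\Big(\frac{\varsigma(r-\rho)}{h(z)},\ \varphi+\theta(z)\Big).
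$$
For large $R$, the functions $w_\Gamma$ belong to $C_0^1(\Ot)$ by \eqref{supp}, and their supports are disjoint. Omitting the indices, we have
$$
\pd_rw_\Gamma=\varsigma\kappa f\,\pd_sW,\qquad\pd_\varphi w_\Gamma=\kappa fh\,\pd_tW,\qquad\pd_zw_\Gamma=\kappa\big(fh\dot\theta\,\pd_tW+f\dot h(W-s\pd_sW)+\dot fhW\big).
$$
On the support of $w_\Gamma$ we have $dx=(\rho+O(h))\,h\,ds\,dt$. Therefore, as $R\to\infty$,
$$
q[w_\Gamma]\le\|\nabla w_\Gamma\|^2\le\kappa_\Gamma^2\rho\,\big({\mathcal D}[W_\Gamma]+o(1)\big)\|h^{1/2}f_a\|^2+o(1)\|\dot f_a\|^2,
$$
$$
\int_{\Gamma\times\re}\overline{f_a}\,w\,dS=\kappa_\Gamma\,\rho\,\Lambda(W_\Gamma)\,\|h^{1/2}f_a\|^2 .
$$
Since $\psi_a=O(h)$ on the support of $w$, the integral containing $\pd_zw$ in \eqref{ident} is bounded by $o(1)\|\dot f_a\|\,\|\nabla w\|$. Moreover, $\|u\|^2\le(1+o(1))\sum_a\|f_a\|^2$.

Thus \eqref{ident} and Lemma \ref{lcap} (ii) give, for large $R$,
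$$
q[u]+\lambda\|u\|^2\le\sum_a\Big((1+\eps)\big(\|\dot f_a\|^2+\lambda\|f_a\|^2\big)-(\gamma_a-c\eps)\|h^{1/2}f_a\|^2\Big),
$$
where $c$ depends only on $\omega$. The linear map $(f_a)\mapsto u$ is injective on any subspace on which the right-hand side is negative. Taking $\eps$ small and using Lemma \ref{l1d} (i), we obtain the lower bound. Theorem \ref{tmain} is proved.

Corollary \ref{cpower} follows from Lemma \ref{l1d} (ii) by taking $\eta$ arbitrarily small, together with Proposition \ref{pess} (ii).

\section{Eigenvalue Asymptotics in the Case of an Empty Core}

\subsection{Main result on the large eigenvalues}

In this section $\omega$ is any non-empty bounded open set with $\oc=\emptyset$. For $x\in\omega$, let $\ell(x)\in(0,2\pi]$ be the angular length of the component of $\omega\cap\{y\;|\;|y|=|x|\}$ which contains $x$. The function $\ell$ is lower semicontinuous. Put
$$
F(y):=\frac1{4\pi y}\sum_{n=1}^\infty\Big(1-\frac{\pi^2n^2}{y^2}\Big)_+,\qquad N_0(\lambda):=\lambda^{3/2}\int_{\omega\times\re}F\big(\sqrt\lambda\,\ell(x)h(z)\big)\,dx\,dz .
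$$
Here $\lambda^{3/2}F(\sqrt\lambda\,d)$ is the number of states below $\lambda$, per unit volume, in a flat Dirichlet layer of thickness $d$.

\begin{theorem}\label{tweyl}
Let $\oc=\emptyset$, and let Assumption \ref{atheta} hold. For each $\eta\in(0,1)$ and all sufficiently large $\lambda$,
$$
N_0((1-\eta)\lambda)\le N(H;\lambda)\le N_0((1+\eta)\lambda).
$$
Thus the $n$th eigenvalue of $H$ is asymptotically equivalent to the solution of $N_0(\lambda)=n$. If \eqref{power} holds, then, with $\zeta$ the Riemann zeta function,
\begin{equation}\label{weylpower}
\lim_{\lambda\to\infty}\lambda^{-\frac32-\frac1{2\alpha}}N(H;\lambda)=\frac{\alpha\,\zeta(1+1/\alpha)}{\pi^2(\alpha+1)(3\alpha+1)}\int_\omega\Big(\frac{\ell(x)}{\pi L}\Big)^{1/\alpha}dx .
\end{equation}
\end{theorem}

\begin{remark}
The theorem does not restrict the growth of $N_0$. If $|\dot\theta|\sim e^{|z|}$, it gives $N(H;\lambda)\sim(6\pi^2)^{-1}|\omega|\,\lambda^{3/2}\ln\lambda$. If $|\dot\theta|\sim\ln|z|$, it gives $\ln N(H;\lambda)\sim\pi^{-1}\sqrt\lambda\,\sup\ell$.
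\end{remark}

\subsection{Auxiliary results}

The function $F$ is continuous, vanishes on $(0,\pi]$, is positive on $(\pi,\infty)$, and tends to $1/(6\pi^2)$ at infinity. Moreover, $yF(y)$ is non-decreasing. Hence there is $C_0$ such that $F(y)\le C_0F(y')$ for $y\le y'$; to check this, distinguish the cases $y'\le2\pi$ and $y'>2\pi$. Put
$$
\Xi(l,\lambda):=\lambda^{3/2}\int_\re F\big(\sqrt\lambda\,l\,h(z)\big)\,dz,\qquad\Xi(0,\lambda):=0.
$$
For $l'\le l$ we then have
\begin{equation}\label{xi}
\Xi(l',\lambda)\le C_0\,\Xi(l,\lambda),\qquad\text{and}\qquad\Xi(l',\lambda')\ge\frac{\lambda'}\lambda\,\Xi(l,\lambda)\ \text{ if }\ l'\sqrt{\lambda'}\ge l\sqrt\lambda .
\end{equation}
In particular, $N_0(\lambda)/\lambda$ is non-decreasing. Also $N_0(\lambda)/\lambda^{3/2}\to\infty$ by Fatou's lemma. So, for large $\lambda$, factors close to $1$ and errors $O(\lambda^{3/2})$ can be absorbed by a small relative change of the argument of $N_0$. The same applies to the functions $N_k$ defined next.

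Consider the polar grid with steps $2^{-k}$ in $r$ and $2\pi2^{-k}$ in $\varphi$. In each ring of the grid, take the maximal chains of adjacent closed cells contained in $\omega$. Their interiors are finitely many disjoint polar rectangles $\Pi$, of angular widths $l_\Pi<2\pi$. Let $\ell_k=l_\Pi$ on $\Pi$ and $\ell_k=0$ elsewhere, and put
$$
N_k(\lambda):=\int_\omega\Xi(\ell_k(x),\lambda)\,dx,\qquad k\ge1.
$$

\begin{lemma}\label{lgrid}
For each $p>1$ there exists $k$ such that $N_0(\lambda)\le N_k(p^4\lambda)$ for all $\lambda>0$.
\end{lemma}
\begin{proof}
We have $\ell_k\le\ell$. Moreover, $\ell_k\to\ell$ almost everywhere, because each compact arc in $\omega$ has a neighborhood in $\omega$. So the sets $Y_k=\{x\in\omega\;|\;p\ell_k\ge\ell\}$ satisfy $|\omega\setminus Y_k|\to0$. Let $\ell^*=\sup\ell$. The set $Y=\{x\in\omega\;|\;p\ell>\ell^*\}$ is open and non-empty.

By \eqref{xi}, the function $\Xi(\ell_k,p^4\lambda)$ is at least $p^4\Xi(\ell,\lambda)$ on $Y_k$, and at least $\Xi(\ell^*,\lambda)$ on $Y\cap Y_k$. On $\omega\setminus Y_k$ we use $\Xi(\ell,\lambda)\le C_0\Xi(\ell^*,\lambda)$. Hence
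$$
N_0(\lambda)\le\Big(p^{-4}+C_0\frac{|\omega\setminus Y_k|}{|Y\cap Y_k|}\Big)N_k(p^4\lambda),
$$
and the factor in brackets is less than $1$ for large $k$.
\end{proof}

We also use the Laptev--Weidl inequality \cite[Theorem 3.1]{LW}. It states that, for a function $W\ge0$ on $\re^2$ whose values are compact operators in a Hilbert space,
\begin{equation}\label{lw}
{\rm Tr}\,(-\Delta_x-W)_-^{3/2}\le\frac1{10\pi}\int_{\re^2}{\rm Tr}\,W(x)^{5/2}\,dx ,
\end{equation}
provided that the right-hand side is finite.

\subsection{Proof of Theorem \ref{tweyl}}

\subsubsection{The lower bound}

Fix $k$, a small $\eps>0$, and one of the rectangles, say $\Pi=\{r_1<r<r_2,\ \varphi_1<\varphi<\varphi_1+l\}$. Consider the end $z>R$ with $R$ large. After a reflection, we may assume that $\dot\theta>0$ there. For $n\ge0$ define $z_n$ and $z_n'$ by
$$
\theta(z_n)=\theta(R)+n\eps l,\qquad\theta(z_n')=\theta(z_n)+(1-\eps)l,
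$$
and put
$$
\Sigma_n=\{re^{i\varphi}\;|\;r_1<r<r_2,\ 0<\varphi+\theta(z_n)-\varphi_1<\eps l\},\qquad B_n=\Sigma_n\times(z_n,z_n').
$$
On $B_n$ we have $\varphi_1<\varphi+\theta(z)<\varphi_1+l$, so $B_n$ lies in the twisted tube generated by $\Pi$. On that tube this inequality singles out one real value of $\varphi$, and the ranges of $\varphi$ for different $n$ do not overlap. Thus the boxes $B_n$ are disjoint.

The sectors $\Sigma_n$ are congruent and have area $\eps|\Pi|$. By Weyl's law in the plane, their Dirichlet counting function is at least $(1-\eps)\eps|\Pi|(\lambda-C)_+/(4\pi)$, with $C$ independent of $\lambda$. Put $\lambda'=\lambda-C$ and $d_n=z_n'-z_n$. By separation of variables, the number of Dirichlet eigenvalues of $B_n$ below $\lambda$ is at least
$$
(1-\eps)\,\eps|\Pi|\,\lambda'^{3/2}\,d_nF\big(\sqrt{\lambda'}\,d_n\big).
$$
For large $R$, Assumption \ref{atheta} gives
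$$
d_n\ge(1-2\eps)\,l\,h(z)\ \text{ on }[z_n,z_{n+1}],\qquad\eps l\ge(1-\eps)\int_{z_n}^{z_{n+1}}\frac{dz}{h(z)} .
$$
Put $\lambda''=(1-2\eps)^2\lambda'$. Since $yF(y)$ is non-decreasing, the above number is at least
$$
(1-\eps)^2|\Pi|\,\lambda''^{3/2}\int_{z_n}^{z_{n+1}}F\big(\sqrt{\lambda''}\,l\,h(z)\big)\,dz .
$$
Sum over $n$, over both ends, and over all $\Pi$. Dirichlet bracketing gives
$$
N(H;\lambda)\ge(1-\eps)^2N_k(\lambda'')-O(\lambda^{3/2}).
$$
As $\eps$ is arbitrary, Lemma \ref{lgrid} yields the lower bound of the theorem.

\subsubsection{The upper bound}

Let $W(x)$ be the negative part of the Dirichlet operator $-d^2/dz^2-\lambda$ on $\{z\;|\;(x,z)\in\Ot\}$, extended by zero to $L^2(\re)$. It has finite rank, uniformly in $x$, and vanishes for large $|x|$. On $H^1_0(\Ot)$ the form of $H-\lambda$ dominates that of $-\Delta_x-W$.

Let $d$ be the length of the maximal segment in $\Ot$ which is parallel to the axis and passes through a given point. Put $N_*(\mu)=\mu^{3/2}\int_{\Ot}F(\sqrt\mu\,d)$. Then $4\pi N_*(\mu)$ is the integral over $x$ of $\sum(\mu-e)_+$, where $e$ runs over the eigenvalues of the above one-dimensional Dirichlet Laplacian. Since
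$$
\frac32\cdot\frac1{4\pi}\int_0^\lambda(\lambda-\mu)^{1/2}(\mu-e)_+\,d\mu=\frac1{10\pi}(\lambda-e)_+^{5/2},
$$
the variational principle and \eqref{lw} give
\begin{equation}\label{riesz}
\int_0^\lambda(\lambda-\mu)^{1/2}\big(N(H;\mu)-N_*(\mu)\big)\,d\mu\le0,\qquad\lambda>0 .
\end{equation}
Along the segment through $(e^{-i\theta(z)}x,z)$, with $|z|$ large, $\theta$ varies by exactly $\ell(x)$. So $d=(1+o(1))\ell(x)h(z)$ as $|z|\to\infty$, uniformly in $x$. A bounded part of the tube contributes $O(\mu^{3/2})$ to $N_*$. Together with the lower bound, this shows that for each $p=1+\eps>1$ there is $\mu_0$ with
$$
N_*(\mu)\le N_0(p\mu),\qquad N(H;\mu)\ge N_0(\mu/p),\qquad\mu\ge\mu_0 .
$$

Fix $\eta\in(0,1)$, and let $p(1+\eta)\le1+2\eta$. Suppose that $N(H;\lambda)>Z:=N_0((1+3\eta)\lambda)$ for some large $\lambda$. We apply \eqref{riesz} with $(1+\eta)\lambda$ in place of $\lambda$, and split the integral into three parts.

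For $\lambda\le\mu\le(1+\eta)\lambda$, the monotonicity of $N_0(\mu)/\mu$ gives
$$
N(H;\mu)-N_*(\mu)\ge Z-N_0((1+2\eta)\lambda)\ge\eta Z/4 .
$$
This range contributes at least $\eta^{5/2}\lambda^{3/2}Z/6$. Next,
$$
\int_0^\lambda\big(N_0(p\mu)-N_0(\mu/p)\big)\,d\mu\le\int_{\lambda/p}^{p\lambda}N_0(\mu)\,d\mu\le2\eps\lambda Z,
$$
so the range $\mu_0\le\mu\le\lambda$ contributes at least $-3\eps\lambda^{3/2}Z$. The range $\mu\le\mu_0$ contributes $O(\lambda^{1/2})$. If $\eps<\eta^{5/2}/20$ and $\lambda$ is large, the total is positive, which contradicts \eqref{riesz}. As $\eta$ is arbitrary, the upper bound follows.

Finally, assume \eqref{power}. The substitution $z=\lambda^{1/(2\alpha)}y$ and dominated convergence give
$$
\lim_{\lambda\to\infty}\lambda^{-\frac32-\frac1{2\alpha}}N_0(\lambda)=2\int_\omega\Big(\frac{\ell(x)}L\Big)^{1/\alpha}dx\int_0^\infty F(y^{-\alpha})\,dy .
$$
The last integral equals $\frac1{4\pi}\frac{2\alpha}{(\alpha+1)(3\alpha+1)}\sum_{n\ge1}(\pi n)^{-1-1/\alpha}$, and \eqref{weylpower} follows.

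\section{Absence of Singular Continuous Spectrum}\label{sac}

\subsection{Main result on the essential spectrum}

We return to the case of a non-empty core, and strengthen \eqref{power}.

\begin{assumption}\label{asmooth}
We have $\theta\in C^\infty(\re)$, and there are $\alpha>0$, $L>0$ such that
$$
\frac{d^k}{dz^k}\big(|z|^{-\alpha}|\dot\theta(z)|-L\big)=o(|z|^{-k}),\qquad|z|\to\infty,\quad k=0,1,2,\dots
$$
\end{assumption}

\begin{theorem}\label{tac}
Under Assumptions \ref{aomega} and \ref{asmooth} we have $\sigma_{\rm sc}(H)=\emptyset$ and $\sigma_{\rm ac}(H)=[\E,\infty)$. Each compact interval disjoint from ${\mathcal T}$ contains finitely many eigenvalues of $H$, counted with multiplicity.
\end{theorem}

We use Mourre's theorem in the following form \cite[Corollary 7.2.11, Theorem 7.4.2]{ABG}. Let $A$ be self-adjoint, and let the commutators $[A,H^{-1}]$ and $[A,[A,H^{-1}]]$, defined as forms on a core of $A$, be bounded. Suppose that a real $g\in C_0^\infty(\re)$ equals $1$ on an open interval $J$, and that
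\begin{equation}\label{mourre}
g(H)\,i[H,A]\,g(H)\ge c\,g(H)^2+\text{a compact operator},\qquad c>0.
\end{equation}
Then $H$ has no singular continuous spectrum in $J$, and each compact subset of $J$ contains finitely many eigenvalues, counted with multiplicity.

Dilations in $z$ do not preserve $\Ot$. If they are combined with rotations so as to preserve it, unbounded terms appear in the commutator. However, the shift in $z$ by one full turn does preserve each end of the tube, and its step tends to zero. We therefore replace the derivative in the generator of dilations by a difference quotient over full turns.

\subsection{Proof of Theorem \ref{tac}}

\subsubsection{The conjugate operator}

On each of the half-lines $\pm z>R$, with $R$ large, use $\tau=|\theta(z)|>\tau_\pm$ as a coordinate, and put $b(\tau)=|\dot\theta(z)|$. With $\nu=\alpha/(1+\alpha)\in(0,1)$ and $\langle\tau\rangle=(1+\tau^2)^{1/2}$, Assumption \ref{asmooth} gives
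$$
b\asymp\langle\tau\rangle^\nu,\qquad|b^{(k)}|\le C_k\langle\tau\rangle^{\nu-k},\qquad\lim_{\tau\to+\infty}\tau b'/b=\nu .
$$
Extend $b$ to $\re$ so that these properties persist. The map $u\mapsto b^{-1/2}u$ identifies $L^2(dz)$ with $L^2(d\tau)$. It turns $P:=-i\pd_z$ into $\pm b^{1/2}Db^{1/2}$, where $D=-i\pd_\tau$. The sign plays no role below. Put
$$
(U_yu)(\tau)=u(\tau+y),\qquad{\mathcal M}=\frac1{4\pi}\int_{-2\pi}^{2\pi}U_y\,dy,\qquad{\mathcal S}=\frac{U_{2\pi}-U_{-2\pi}}{4\pi i}={\mathcal M}D .
$$
Let $\phi$ be a real smooth function which vanishes for $\tau\le\tau_\pm+3\pi$ and equals $\tau$ for large $\tau$. Define
$$
A_\pm=\tfrac12(\phi{\mathcal S}+{\mathcal S}\phi),\qquad A=A_++A_- .
$$
The operator $A_\pm$ involves only the region $\tau>\tau_\pm+\pi$, so the extension of $b$ is immaterial.

The operator $A$ acts in the variable $z$ alone, and so commutes with $\nabla_x$. Since each end of $\Ot$ is $2\pi$-periodic in $\tau$, $A$ preserves the space of rapidly decreasing elements of $L^2(\Ot)$, and that of $H^1_0(\Ot)$. Here rapid decrease means that the element stays in the space after multiplication by any power of $z$.

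Let $\A^s$ be the class of operators $\int c_y(\tau)U_{p(y)}\,d\mu(y)$, where $\mu$ is a finite measure on some parameter space, $p$ is bounded, and $|c_y^{(k)}(\tau)|\le C_k\langle\tau\rangle^{s-k}$ for all $k$, uniformly in $y$. The elements of $\A^0$ are bounded, and $A_\pm\in\A^1$. The mean value theorem gives
\begin{equation}\label{calc}
\A^s\A^{s'}\subset\A^{s+s'},\qquad[\A^s,\A^{s'}]\subset\A^{s+s'-1},\qquad[D,\A^s]\subset\A^{s-1}.
\end{equation}
Hence Nelson's commutator theorem \cite[Theorem X.37]{RS2} applies, with the multiplier $1+|\theta(z)|$ as comparison operator. It shows that $A$ is essentially self-adjoint on the rapidly decreasing elements of $L^2(\Ot)$.

\subsubsection{Boundedness of the commutators}

We work on one end. Since $P=bD-ib'/2$, the operator $P$ belongs to the class
$$
{\mathcal B}:=\A^\nu D+\A^{\nu-1}=\A^0P+\A^{\nu-1}.
$$
We have
$$
i[D,A]=\tfrac12(\phi'{\mathcal M}D+{\mathcal M}D\phi')\in\A^0D+\A^{-1}.
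$$
So $[{\mathcal B},A]\subset{\mathcal B}$ by \eqref{calc}. Therefore $P_1:=i[P,A]$ and $P_2:=i[P_1,A]$ are bounded from $H^1(\re_z)$ to $L^2(\re_z)$.

As forms on the rapidly decreasing elements of $H^1_0(\Ot)$, the commutators $H_1:=i[H,A]$ and $H_2:=i[H_1,A]$ are given by
$$
H_1[u]=2\,{\rm Re}\,\langle Pu,P_1u\rangle,\qquad H_2[u]=2\|P_1u\|^2+2\,{\rm Re}\,\langle Pu,P_2u\rangle .
$$
Both are thus bounded from $H^1_0(\Ot)$ to its dual. They preserve rapid decrease, because they involve only bounded shifts in $z$. The operator $H^{-1}$ also preserves it, by the usual weighted estimate with the weights $\langle\eps z\rangle^k$ and $\eps$ small. Consequently, on the above core of $A$,
$$
i[A,H^{-1}]=H^{-1}H_1H^{-1},\qquad i[A,i[A,H^{-1}]]=2H^{-1}H_1H^{-1}H_1H^{-1}-H^{-1}H_2H^{-1},
$$
and both operators are bounded.

\subsubsection{The Mourre estimate}

We have $[b,U_y]\in-yb'U_y+\A^{\nu-2}$. Hence, by \eqref{calc}, on each end
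$$
P_1\in\Big(\phi'{\mathcal M}-\frac{\phi b'}{2b}\,(U_{2\pi}+U_{-2\pi})\Big)P+\A^{-1}P+\A^{\nu-1}.
$$
For $|y|\le2\pi$ and large $\tau_1$,
$$
\|(U_y-1)v\|_{\{\tau>\tau_1\}}\le2\pi\|Dv\|_{\{\tau>\tau_1-2\pi\}}\le C\tau_1^{-\nu}\big(\|Pv\|+\|v\|\big).
$$
Apply this with $v=Pu$, and recall that $\phi'\to1$ and $\phi b'/b\to\nu$. We find that $E:=P_1-(1-\nu)P$ satisfies
\begin{equation}\label{rem}
\|Eu\|_{\{|z|>R_1\}}\le o(1)\big(\|P^2u\|+\|u\|\big),\qquad R_1\to\infty .
\end{equation}

Let $g\in C_0^\infty(\re)$ be real. The operators $P^kg(H_\circ)$ are bounded from $L^2$ to $H^1_0(\Oc)$. By Rellich's theorem and \eqref{rem}, $Eg(H_\circ)$ is compact.

Next put $g_1(\lambda)=\lambda g(\lambda)$. By Proposition \ref{pess} (ii) and the Stone--Weierstrass theorem, $g_1(H)-g_1(H_\circ)$ is compact in $L^2$. Hence
$$
g(H)-g(H_\circ)=(H^{-1}-H_\circ^{-1})\,g_1(H)+H_\circ^{-1}\big(g_1(H)-g_1(H_\circ)\big)
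$$
is compact from $L^2(\Ot)$ to $H^1_0(\Ot)$. It follows that, modulo compact operators,
$$
g(H)H_1g(H)=g(H_\circ)H_1g(H_\circ)=2(1-\nu)\,g(H_\circ)P^2g(H_\circ).
$$
Suppose now that $c_0:={\rm dist}({\rm supp}\,g,{\mathcal T})>0$. Separation of variables in $\Oc$ gives $g(H_\circ)P^2g(H_\circ)\ge c_0\,g(H_\circ)^2$. Since $g(H_\circ)^2-g(H)^2$ is compact, \eqref{mourre} holds with $c=2(1-\nu)c_0$.

Mourre's theorem now applies near every point outside ${\mathcal T}$. As ${\mathcal T}$ is discrete, $\sigma_{\rm sc}(H)=\emptyset$, and the closure of the set of eigenvalues is countable. Therefore $\sigma_{\rm ac}(H)=\sigma_{\rm ess}(H)=[\E,\infty)$, and Theorem \ref{tac} is proved.

\end{document}
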